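\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm-main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbf{N}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A shift on the universal dendrite with zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on an example of Hoehn and Mouron, Byszewski, Falniowski and Kwietniak proved that the universal dendrite carries a weakly mixing map with zero topological entropy. We give a short self-contained proof of their theorem. The dendrite is a subset of the Hilbert cube defined by two conditions, and the map is the shift.
\end{abstract}

\maketitle

\section{Introduction}

On a connected topological graph, transitivity forces positive entropy and dense periodic points, with irrational rotations as the only exceptions. This is a theorem of Blokh \cite{Blokh}, and its conclusion persists on dendrites with a free arc \cite{DSS}. Baldwin \cite{Baldwin} asked whether a transitive map of a general dendrite can have zero entropy.

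Hoehn and Mouron \cite[Example 17]{HM} found a map of the Wa\.zewski universal dendrite $D_\omega$ which is weakly mixing without being mixing, and their map was shown to be proximal in \cite{AHNO}. By adjusting a set of integers on which this example depends, Byszewski, Falniowski and Kwietniak \cite{BFK} settled Baldwin's question. We give a new proof of their result, which is stated in full in Section~\ref{sec:main}.

\begin{thm-main}[short version]
Some Hoehn-Mouron map of $D_\omega$ is weakly mixing, is not mixing, is proximal, and has zero topological entropy.
\end{thm-main}

The proof in \cite{BFK} takes the map, its continuity and its weak mixing from \cite{HM}, and chooses the set of integers by an induction governed by Claims 17.2 and 17.5 of that paper. Our proof uses no result of \cite{HM} or \cite{BFK}. We realize $D_\omega$ as a set of sequences in $[0,1]$ in which \emph{each nonzero term is determined by the distance to the next nonzero term}. The map is the shift, so it is automatically continuous, and weak mixing amounts to writing one sequence after another. Any thick set with thick complement can serve as the parameter.

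Several ingredients come from earlier work. The way the map moves the branches at its fixed point is due to Hoehn and Mouron. Related maps are described in \cite[\S 5]{AHNO} and \cite{S} by labelling branch points or arcs with words. Our condition (a) below is the rule defining the spacing shifts of Lau and Zame \cite{LZ}. For these zero-dimensional systems, a thick set with thick complement is known to give weak mixing, unique ergodicity and zero entropy \cite[Example 8.5]{KKO}. We identify the invariant measure by Poincar\'e's recurrence argument along a difference set; see \cite{AD} for the corresponding fact about spacing shifts. What we add is condition (b), which turns a spacing shift into the universal dendrite and preserves weak mixing.

\section{Basic definitions}

Let $\N=\{0,1,2,\ldots\}$. A subset of $\N$ is \emph{thick} if it contains intervals of integers of every finite length. Such a set meets every infinite arithmetic progression infinitely often.

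A \emph{dendrite} is a locally connected continuum $D$ without simple closed curves. We use the following standard facts \cite[Chapter X]{Nadler}. Subcontinua of $D$ are dendrites. Distinct points $x,y\in D$ are joined by a unique arc $[x,y]$. The components of $D\setminus\{p\}$ are open, and two points $x,y\ne p$ lie in different components exactly when $p\in[x,y]$. An inverse limit of dendrites whose bonding maps are onto and \emph{monotone} (have connected fibres) is a dendrite \cite[Theorem 10.36]{Nadler}.

The \emph{order} of $p$ is the number of components of $D\setminus\{p\}$. \emph{End points} have order one, and \emph{ramification points} have order at least three. Up to homeomorphism, $D_\omega$ is the only nondegenerate dendrite in which every arc contains a ramification point and every ramification point has infinite order (see \cite[\S 10.37]{Nadler} and \cite{CD}).

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. It is \emph{transitive} if for all nonempty open $U,V$ we have $f^n(U)\cap V\ne\emptyset$ for some $n\geq 1$, and \emph{mixing} if this holds for all large $n$. It is \emph{weakly mixing} if $f\times f$ is transitive. A \emph{transitive point} is a point with dense orbit. A \emph{minimal point} is an element of a minimal nonempty closed invariant set. As in \cite{BFK}, we call $f$ \emph{proximal} if it has just one minimal point.

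A pair $(x,y)$ is a \emph{Li-Yorke pair} if $d(f^n(x),f^n(y))$ has lower limit zero and positive upper limit. It is a \emph{DC$_2$ pair} if the set $\{n: d(f^n(x),f^n(y))<t\}$ has upper density one for all $t>0$ and lower density less than one for some $t>0$. The map is \emph{Li-Yorke chaotic}, or \emph{DC$_2$-chaotic}, if any two distinct points of some uncountable set form a pair of the respective kind.

In \cite{BFK} the name Hoehn-Mouron map refers informally to maps built along the lines of \cite{HM}. We make it precise by requiring the structure recorded in \cite{BFK}. A continuous map $f\colon D_\omega\to D_\omega$ is a \emph{Hoehn-Mouron map for} $Z\subset\N$ if $D_\omega$ is a union of copies $E_0,E_1,\ldots$ of $D_\omega$, any two of which meet exactly in one common point $o$, the sets $U_j=E_j\setminus\{o\}$ are open, and
\begin{equation}\label{eq:HM}
f(E_j)=E_{j-1}\quad(j\ge1),\qquad
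f^n(E_0)\subset\bigcup_{n+j-1\in Z}E_j\quad(n\ge1).
\end{equation}
We do not claim that the map constructed below is conjugate to the particular map of \cite{HM}. The latter is covered by Remark~\ref{rem:HM}.

\section{The main theorem}\label{sec:main}

\begin{thm-main}
Let $Z\subset\N$ be thick with thick complement, for instance $Z=\bigcup_{k\ge 0}\{4^k,\ldots,2\cdot4^k\}$. Then there is a Hoehn-Mouron map $f\colon D_\omega\to D_\omega$ for $Z$ such that:
\begin{enumerate}
\item $f$ is weakly mixing and is not mixing;
\item every transitive point is an end point of $D_\omega$;
\item $o$ is the only fixed point and the only minimal point, so $f$ is proximal;
\item the Dirac measure $\delta_o$ is the only invariant Borel probability measure;
\item $f$ is Li-Yorke chaotic and is not DC$_2$-chaotic;
\item the topological entropy of $f$ is zero.
\end{enumerate}
\end{thm-main}

\begin{proof}
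Put $P=Z+1$. List the rationals of $(0,1)$ as $r_0,r_1,\ldots$, and for $n\ge1$ put $q(n)=r_k$, where $2^k$ is the largest power of $2$ dividing $n$. Thus $q$ takes each value $r_k$ on an infinite arithmetic progression.

Give $[0,1]^{\N}$ the product topology, and write $\supp x=\{i:x_i>0\}$. Let $X$ consist of those $x\in[0,1]^{\N}$ such that, for all $i<j$ in $\supp x$,
\begin{itemize}
\item[(a)] $j-i\in P$;
\item[(b)] $x_i=q(j-i)$ if $i$ and $j$ are consecutive elements of $\supp x$.
\end{itemize}
Our map is the shift
\[
f\colon X\to X,\qquad f(x_0,x_1,x_2,\ldots)=(x_1,x_2,\ldots).
\]
Let $o$ be the zero sequence, let $e_n$ be the $n$th unit vector, and let $\pi_n(x)=(x_0,\ldots,x_{n-1},0,0,\ldots)$. Note that $\pi_n(X)\subset X$. Also, if a point of $X$ has a last nonzero term, that term may be replaced by any number in $[0,1]$ without leaving $X$.

\smallskip
\emph{Step 1: $X$ is a dendrite.}
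Let $x^{(k)}\in X$ converge to $x$, and let $i<j$ lie in $\supp x$. For large $k$ we have $x^{(k)}_j>0$, so by (b) all earlier terms of $x^{(k)}$ lie in the finite set $\{0,q(1),\ldots,q(j)\}$. These terms therefore eventually equal those of $x$, and $x$ satisfies (a) and (b) for $i,j$. Hence $X$ is compact.

Let $T_n=\pi_n(X)$, so that $T_0=\{o\}$. A point of $T_{n+1}\setminus T_n$ has the form $y+te_n$ with $y\in T_n$ and $t>0$, and (b) leaves only finitely many possibilities for $y$. So $T_{n+1}$ arises from $T_n$ by attaching finitely many disjoint segments $y+[0,1]e_n$, each at its end $y$. By induction every $T_n$ is a tree. The map $\pi_n\colon T_{n+1}\to T_n$ collapses the new segments, so it is monotone and onto. Since $X$ is compact, $x\mapsto(\pi_n(x))_n$ is a homeomorphism of $X$ onto the inverse limit of these trees, which is a dendrite.

\smallskip
\emph{Step 2: $X$ is the universal dendrite.}
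The arc from $o$ to a point $x\ne o$ is traced by raising the coordinates to their values one at a time:
\begin{equation}\label{eq:arc}
[o,x]=\{x\}\cup\bigcup_{n\in\supp x}\bigl(\pi_n(x)+[0,x_n]e_n\bigr).
\end{equation}
Call $y\in X$ \emph{rational} if its support is finite and its terms are rationals in $[0,1)$. By (b), rational points are dense in each segment in \eqref{eq:arc}. Any arc $[x,x']$ lies in $[o,x]\cup[o,x']$ and contains a subarc of one of these two, so it contains a rational point. In particular, rational points are dense in $X$. It remains to check that rational points have infinite order and that all ramification points are rational.

If $y$ is rational, then
\begin{equation}\label{eq:branch}
y+[0,1]e_m\subset X\quad\text{for infinitely many }m.
\end{equation}
For $y=o$ every $m$ works. Otherwise let $l=\max\supp y$. It suffices that $\{m-l,\ldots,m\}\subset P$ and $q(m-l)=y_l$. The first condition holds for a thick set of $m$, and the second along an infinite arithmetic progression. This proves \eqref{eq:branch}. The segments in \eqref{eq:branch} meet only at $y$, so $y$ has infinite order.

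Now let $p\ne o$ be a ramification point. Choose $x,x'$ in two different components of $X\setminus\{p\}$, neither containing $o$. The arcs $[o,x]$ and $[o,x']$ pass through $p$ and part there. By \eqref{eq:arc}, $p$ has finite support and the arcs leave it in two directions $e_m,e_{m'}$ with $\max\supp p\le m<m'$. Thus $p+te_{m'}\in X$ for some $t>0$, and (b) shows that $p$ is rational. Hence $X$ is homeomorphic to $D_\omega$.

\smallskip
\emph{Step 3: $f$ is a Hoehn-Mouron map, and its transitive points are end points.}
Let $U_j=\{x\in X\setminus\{o\}:\min\supp x=j\}$ and $E_j=U_j\cup\{o\}$. By \eqref{eq:arc}, $x\in U_j$ exactly when $[o,x]$ leaves $o$ in the direction $e_j$. So the sets $U_j$ are the components of $X\setminus\{o\}$, and they are open. In the subdendrite $E_j$ the point $o$ is an end point, and all other points have the same order as in $X$. Hence $E_j$ is a copy of $D_\omega$. Adding or deleting an initial zero preserves (a) and (b), so $f(E_j)=E_{j-1}$ for $j\geq1$. If $x\in U_0$, $n\ge1$ and $f^n(x)\in U_j$, then $0,n+j\in\supp x$, so $n+j-1\in Z$ by (a). This proves \eqref{eq:HM}.

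Points with finite support have finite orbits, so a transitive point $p$ has infinite support. By \eqref{eq:arc}, $p$ can lie on an arc $[x,x']\subset[o,x]\cup[o,x']$ only if $p\in\{x,x'\}$. Hence $p$ is an end point.

\smallskip
\emph{Step 4: $f$ is weakly mixing.}
Given nonempty open sets $U,V\subset X$, pick rational points $y\in U$ and $z\in V\setminus\{o\}$. Let $k=\min\supp z$ and $l=\max\supp z$. Take $m$ as in \eqref{eq:branch}, beyond the support of $y$ and so large that every $x\in X$ with $\pi_m(x)=y$ lies in $U$. Let $n$ satisfy
\begin{equation}\label{eq:block}
\{n-m,\ldots,n+l\}\subset P.
\end{equation}
Then $n>m$, and we can form the sequence
\[
x=\bigl(y_0,\ldots,y_{m-1},\ q(n+k-m),\ \underbrace{0,\ldots,0}_{n-m-1},\ z_0,z_1,\ldots\bigr).
\]
Pairs $i<j$ in $\supp x$ with $j\le m$ or $i\ge n$ satisfy (a) and (b), by \eqref{eq:branch} and because $z\in X$. The remaining pairs satisfy (a) by \eqref{eq:block}. The only consecutive pair among them is $m,n+k$, and it satisfies (b). So $x\in U$ and $f^n(x)=z\in V$. Since $P$ is thick, one $n$ satisfies \eqref{eq:block} for any two given pairs $(U,V)$ at once. Thus $f\times f$ is transitive.

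\smallskip
\emph{Step 5: the remaining properties.}
By \eqref{eq:HM} we have $f(o)\in E_0\cap E_1=\{o\}$, and
\[
f^n(U_0)\cap U_0=\emptyset\quad\text{for all }n\ge1\text{ outside }P.
\]
So $f$ is not mixing. As the complement of $P$ is thick, we can choose $n_1<n_2<\cdots$ so that each block $\{n_{k+1}-n_k,\ldots,n_{k+1}\}$ misses $P$. No difference of two terms of this sequence lies in $P$, so the sets $f^{-n_k}(U_0)$ are pairwise disjoint. An invariant probability measure $\mu$ gives them all the same mass, whence $\mu(U_0)=0$. From $E_j\subset f^{-j}(E_0)$ we get $\mu(E_j)\le\mu(E_0)=\mu(\{o\})$. Therefore $\mu(U_j)=0$ for all $j$, and $\mu=\delta_o$.

The rest is standard. Every nonempty closed invariant set carries an invariant probability measure, so it contains $o$. Hence $o$ is the only minimal point and the only fixed point. Topological entropy is the supremum of the entropies of invariant measures \cite[Theorem 8.6]{Walters}, so it is zero. For a uniquely ergodic map, the ergodic averages of a continuous function converge everywhere to its integral \cite[Theorem 6.19]{Walters}. So for any compatible metric $d$ and all $x,y$,
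\[
\frac1n\sum_{i<n}d(f^i(x),f^i(y))\le\frac1n\sum_{i<n}\bigl(d(f^i(x),o)+d(f^i(y),o)\bigr)\longrightarrow0.
\]
Thus $\{i:d(f^i(x),f^i(y))<t\}$ has density one for each $t>0$, and there are no DC$_2$ pairs. Finally, every weakly mixing map of a compact metric space with more than one point is Li-Yorke chaotic \cite{Iwanik}.
\end{proof}

\begin{rem}\label{rem:HM}
Step 5 applies word for word to every weakly mixing Hoehn-Mouron map for a set $Z$ with thick complement. The transitive points of such a map are also end points, because a dendrite map with any other transitive point has dense periodic points \cite[Theorem 3.5]{AHNO}. Hence all six assertions hold for the weakly mixing maps $f_Z$ of \cite[Example 17]{HM} whenever $Z$ has arbitrarily long gaps. This includes the map used in \cite{BFK}, and shows that the exponential growth of the gaps imposed there is not needed.
\end{rem}

\begin{rem}
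The construction also gives a \emph{mixing} map of $D_\omega$ with zero entropy. Replace (a) by the condition $|\supp x\cap[i,j)|\le\sqrt{j-i}$. Steps 1, 2 and 4 remain valid when the two requirements that a block lie in $P$ are replaced by ``$m$ is large'' and ``$n$ is large''. Step 4 then shows that $f$ is mixing. For an invariant probability measure $\mu$ and $U_0=\{x\in X:x_0>0\}$ we have
\[
n\mu(U_0)=\int|\supp x\cap[0,n)|\,d\mu(x)\le1+\sqrt n\quad\text{for all }n\geq 1.
\]
So $\mu$ vanishes on $\bigcup_{n\ge0}f^{-n}(U_0)=X\setminus\{o\}$. As before, the entropy is zero and $o$ is the only minimal point, hence the only periodic point. A mixing dendrite map without dense periodic points was asked for in \cite[Question 1.3]{AHNO}.
\end{rem}

\end{document}
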